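\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A Martingale Proof of Dynamical Localization]{A Martingale Proof of Dynamical Localization for the Continuum Anderson Model with a Decaying Envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Key words and phrases.} Anderson model, decaying potential, dynamical localization, Pr\"ufer phase.}
\thanks{AMS 2010 {\it subject classifications}. 82B44, 47B80}

\begin{document}

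\begin{abstract}
We give a short proof of dynamical localization for the one-dimensional continuum Anderson model with an envelope of order $|x|^{-\alpha}$, $0<\alpha<\frac12$. The expected correlator is at most $C\e^{-c|x|^{1-2\alpha}}$ on every compact interval of positive energies that avoids an explicit discrete set. We also show that the exponent is optimal and that every point of this set must be excluded, which corrects the statement of Bourget, Moreno Flores and Taarabt.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A random medium can trap a quantum particle forever \cite{An}. In one dimension, stationary disorder of any strength does so \cite{GMP,KS,CKM}. To see how little disorder is needed, one multiplies the potential by an envelope of order $|x|^{-\alpha}$. The spectrum at positive energies is then absolutely continuous for $\alpha>\frac12$ and pure point for $\alpha<\frac12$. At $\alpha=\frac12$ it is singular, with a type that depends on the energy and the coupling \cite{DSS,KU,KLS}.

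Point spectrum alone does not prevent transport, as the case $\alpha=\frac12$ shows \cite{GKT}. For $\alpha<\frac12$, Simon \cite{Si} proved dynamical localization on the lattice. Damanik and Stolz \cite{DS} raised the continuum problem, and Bourget, Moreno Flores and Taarabt \cite{BMT} treated it by the fractional moment method. Their argument starts from the transfer matrix asymptotics of \cite{KLS} and derives negative moments as in \cite{CKM}. It passes to the Green's function as in \cite{HSS}, and then to the correlator through \cite{AENSS} and the spectral shift bounds of \cite{CHN}.

The proof given here needs none of these steps and never estimates the growth of a solution. Read from left to right, the Pr\"ufer phase at $n$ is independent of the coupling in the cell $[n,n+1]$. Read from right to left, the phase at $n+1$ is. Each direction therefore has its own martingales. A Taylor expansion produces one of each kind whose sum is \emph{deterministically} large. Given two distant sites, spectral averaging at the right one controls the forward martingale, and averaging at the left one controls the backward martingale. Azuma's inequality then bounds the correlator.

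The main theorem of \cite{BMT} is false as printed, so we prove it with two corrections. Its exponent $1-\alpha$ is a misprint for $1-2\alpha$, and a discrete set of energies, determined by the single-site potential, has to be left out. We prove that both corrections are necessary.

Several ideas come from earlier work. We use the Pr\"ufer variables of \cite{KLS} and the usual telescoping of their oscillating sums. Spectral averaging is classical \cite{SW,CH}. The description of an eigenfunction by a forward and a backward process is implicit in \cite{KS,DS} and explicit in \cite{RV,Du}; together with \cite{BMT}, these are the closest works. The weak-disorder $L^2$ estimate of \cite{SVW} was also a guide. Splitting an additive functional into a forward and a backward martingale is a device of Lyons and Zheng \cite{LZ}. The second-order expansion at resonant energies is in the spirit of \cite{SB}, and transport at isolated critical energies is known in other models \cite{DLS}. The step that we have not found elsewhere is the deterministic inequality of Theorem \ref{thm:key} and its use on the correlator.

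\subsection*{Structure of the article}
Section \ref{sec:model} states the results. Section \ref{sec:prufer} expands the Pr\"ufer phase across one cell, Section \ref{sec:mart} constructs the two martingales, and Section \ref{sec:DL} deduces localization. Section \ref{sec:sharp} justifies the two corrections and is not used in the proof of localization. Two routine facts are proved in the Appendix.

\section{Model and main results}\label{sec:model}

Let $(\omega_n)_{n\in\Z}$ be i.i.d.\ random variables with values in a bounded interval $[\omega^-,\omega^+]$, with a bounded density $\rho$, mean $0$ and variance $1$. Let $u\ge0$ be bounded, supported in $[0,1]$ and not almost everywhere zero. Write $u_n=u(\cdot-n)$ and $\widehat u(\xi)=\int u(t)\e^{i\xi t}dt$. Fix $0<\alpha<\frac12$, $\lambda\ne0$ and positive numbers $a_n$ with $a_n|n|^\alpha\to1$ as $|n|\to\infty$. The operator is
\[
H=-\Delta+V\quad\text{on }L^2(\R),\qquad V=\sum_{n\in\Z}g_nu_n,\qquad g_n=\sigma_n\omega_n,\qquad \sigma_n=\lambda a_n .
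\]
Changing the sign of all the $\omega_n$ if necessary, we assume $\lambda>0$.

Let $\chi_x$ be the indicator function of $[x,x+1]$. For a compact interval $I\subset(0,\infty)$, the correlator is
\[
Q(x,y;I)=\sup\big\{\|\chi_xf(H)\chi_y\|:\ f\text{ Borel},\ |f|\le \mathbf 1_I\big\}\le 1 .
\]
As in \cite{BMT}, \emph{dynamical localization} in $I$ means that
\begin{equation}\label{eq:DL}
\sum_{x\in\Z}\esp\big[Q(x,y;I)^2\big]<\infty\qquad\text{for every }y\in\Z .
\end{equation}

Theorem 2.4 of \cite{BMT} asserts the bound $\esp[Q(x,y;I)]\le C\e^{-c|x|^{1-\alpha}}$, and hence \eqref{eq:DL}, for every such $I$. The estimate from which it is deduced, \cite[Theorem 4.1]{BMT}, has exponent $1-2\alpha$. Moreover, \cite[Lemma 3.3]{BMT} needs the growth rate of the transfer matrices to be bounded below on $I$. For $E=k^2$ this rate is proportional to $|\widehat u(2k)|^2/k^2$, which can vanish, and the formula is not available for $k\in\pi\N$, where $\N=\{1,2,\dots\}$.

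To describe the energies that must be excluded, define for $k>0$ the $\pi$-periodic functions
\begin{align*}
v_k(\theta)&=\frac1k\int_0^1u(t)\sin^2(\theta+kt)\,dt,\\
w_k(\theta)&=-\frac1{k^2}\iint_{0<s<t<1}u(s)u(t)\sin\big(k(t-s)\big)\sin(\theta+ks)\sin(\theta+kt)\,ds\,dt .
\end{align*}

\begin{definition}\label{def:crit}
An energy $E=k^2>0$ is \emph{critical} if either
\begin{enumerate}
\item[(a)] $\widehat u(2k)=0$, or
\item[(b)] $k\in\pi\N$ and $w_k=\tau v_k$ for some $\tau\in\R$.
\end{enumerate}
\end{definition}

Since $\widehat u$ is entire and $\widehat u(0)>0$, a bounded set contains only finitely many critical energies. The main result is the following.

\begin{theorem}\label{thm:DL}
Let $I\subset(0,\infty)$ be a compact interval containing no critical energy. There is $c=c(I)>0$, and for each $y\in\Z$ there is $C=C(I,y)<\infty$, such that
\[
\esp\big[Q(x,y;I)\big]\le C\e^{-c|x|^{1-2\alpha}}\qquad\text{for all }x\in\R .
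\]
In particular, dynamical localization \eqref{eq:DL} holds in $I$.
\end{theorem}

The next result shows that this is the full strength at which the theorem is true.

\begin{theorem}\label{thm:sharp}
Let $I\subset(0,\infty)$ be a compact interval with non-empty interior, and put
\[
\Gamma(I)=\limsup_{x\to+\infty}\ x^{-(1-2\alpha)}\log\esp\big[Q(x,0;I)\big].
\]
\begin{enumerate}
\item[(1)] $\Gamma(I)>-\infty$. Thus the exponent $1-2\alpha$ cannot be increased.
\item[(2)] If the interior of $I$ contains a critical energy, then $\Gamma(I)=0$.
\item[(3)] Suppose that $\frac13<\alpha<\frac12$ and $a_n=n^{-\alpha}$ for $n\ge1$. If the interior of $I$ contains an energy $k_0^2$ with $\widehat u(2k_0)=0$ and $k_0\notin\pi\N$, then \eqref{eq:DL} fails.
\end{enumerate}
\end{theorem}

So the bound of Theorem \ref{thm:DL} holds on all compact subintervals of $(0,\infty)$ if and only if $u$ has no critical energy. The potential $u=\mathbf 1_{[1/5,3/5]}$ meets the hypotheses of \cite{BMT}, and (3) applies to it with $k_0=5\pi/2$. We do not determine the exact decay on intervals that contain a critical energy.

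From now on, the constants $c,C>0$ and those in $O(\cdot)$ may depend on the model and on $I$. They do not depend on $\omega$, on $E\in I$, on the solution considered, or on the sites and scales involved.

\section{The Pr\"ufer transform across one cell}\label{sec:prufer}

Let $E=k^2\in I$. By a \emph{solution} we mean a non-zero real solution of $-\phi''+V\phi=E\phi$. Write $\phi=R\sin\theta$ and $\phi'=kR\cos\theta$, with $R>0$ and $\theta$ continuous. Then
\begin{equation}\label{eq:prufer}
\theta'=k-\frac Vk\sin^2\theta,\qquad(\log R)'=\frac V{2k}\sin2\theta .
\end{equation}
We set $\theta_n=\theta(n)$, $R_n=R(n)$, $v=v_k$ and $w=w_k$. The function $v$ is strictly positive, and
\begin{equation}\label{eq:v}
v(\theta)=\bar v-\frac1{2k}\operatorname{Re}\big(\widehat u(2k)\e^{2i\theta}\big),\qquad\bar v=\frac{\widehat u(0)}{2k}.
\end{equation}
In particular, $v$ is constant exactly when $\widehat u(2k)=0$.

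\begin{lemma}\label{lem:cell}
We have $\theta_{n+1}=\Phi_{g_n}(\theta_n)$ and $R_{n+1}^2=R_n^2/\Phi'_{g_n}(\theta_n)$, where $\Phi_g(\theta)$ is smooth in $(k,g,\theta)$, increasing in $\theta$, and satisfies $\Phi_g(\theta+\pi)=\Phi_g(\theta)+\pi$. For bounded $g$,
\begin{equation}\label{eq:exp}
\Phi_g(\theta)=\theta+k-g\,v(\theta)+g^2\big(\tfrac12vv'+w\big)(\theta)+O(|g|^3),
\end{equation}
and this expansion may be differentiated in $\theta$.
\end{lemma}

\begin{proof}
Let $\Phi_g$ be the time-one map of the first equation in \eqref{eq:prufer} with $V=gu$. The derivative $D$ of the phase with respect to its initial value satisfies $(\log D)'=-2(\log R)'$, which gives the formula for $R_{n+1}$.

The function $\vartheta(t)=\theta(t)-kt$ solves $\vartheta'=-g\nu_t(\vartheta)$, where $\nu_t(\theta)=k^{-1}u(t)\sin^2(\theta+kt)$. Two Picard iterations give \eqref{eq:exp}, with $\iint_{s<t}\nu_t'\nu_s$ as the coefficient of $g^2$. The symmetric part $\frac12(\nu_t'\nu_s+\nu_s'\nu_t)$ of the integrand contributes $\frac12vv'$. The antisymmetric part contributes $w$, because $\sin2b\,\sin^2a-\sin2a\,\sin^2b=2\sin a\sin b\sin(a-b)$.
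\end{proof}

\section{Forward and backward martingales}\label{sec:mart}

Let $\Lambda$ be one of the two blocks $\pm\{N,\dots,2N-1\}$ and let $\eps=N^{-\alpha}$, so that $c\eps\le\sigma_n\le C\eps$ on $\Lambda$. All sums in this section run over $n\in\Lambda$. Call a deterministic function $f(\theta,z)$ on $\R\times[\omega^-,\omega^+]$ \emph{centered} if it is $\pi$-periodic in $\theta$ and $\esp[f(\theta,\omega_0)]=0$ for every $\theta$. The key estimate is deterministic.

\begin{theorem}\label{thm:key}
Suppose that $I$ contains no critical energy. There are $K$ and $N_0$ such that, for $N\ge N_0$ and $E\in I$, there are centered functions $f_n,b_n$, bounded by $KN^\alpha$ and measurable in $E$, with
\[
\sum f_n(\theta_n,\omega_n)+\sum b_n(\theta_{n+1},\omega_n)\ \ge\ N
\]
for every $\omega$ and every solution at energy $E$.
\end{theorem}

We call an expression of the form on the left \emph{admissible} if the $f_n,b_n$ are centered and $O(1/\eps)$. After rescaling, it is enough to find an admissible sum that is at least $cN$. Measurability in $E$ will be evident from the formulas.

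\subsection{From Birkhoff sums to martingales}
For a $\pi$-periodic function $h$, put
\[
\av h=\int_0^\pi\frac{h}{v}\,d\theta\ \Big/\int_0^\pi\frac{1}{v}\,d\theta .
\]

\begin{lemma}\label{lem:birk}
Let $h_n$ be deterministic, $\pi$-periodic and $O(1)$ in $C^1$. There is an admissible sum $S$ with
\[
S=\sum\big(\av{h_n}-h_n(\theta_n)\big)+O(N\eps).
\]
\end{lemma}

\begin{proof}
Let $\tilde h_n=\av{h_n}-h_n$. Since $\int_0^\pi\tilde h_n/v=0$, the function $\psi_n(\theta)=\int_0^\theta\tilde h_n/v$ is $\pi$-periodic. It is $O(1)$ in $C^2$, and $v\psi_n'=\tilde h_n$. By \eqref{eq:exp}, $\theta_{n+1}-k=\theta_n-g_nv(\theta_n)+O(\eps^2)$, so
\[
\psi_n(\theta_n)-\psi_n(\theta_{n+1}-k)=\sigma_n\omega_n\tilde h_n(\theta_n)+O(\eps^2).
\]
Multiplying by $\omega_n/\sigma_n$ and adding $(1-\omega_n^2)\tilde h_n(\theta_n)$ gives
\[
\underbrace{\frac{\omega_n}{\sigma_n}\psi_n(\theta_n)+(1-\omega_n^2)\tilde h_n(\theta_n)}_{f_n(\theta_n,\,\omega_n)}
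\ +\ \underbrace{\Big(-\frac{\omega_n}{\sigma_n}\psi_n(\theta_{n+1}-k)\Big)}_{b_n(\theta_{n+1},\,\omega_n)}
\ =\ \tilde h_n(\theta_n)+O(\eps).
\]
Both $f_n$ and $b_n$ are centered and $O(1/\eps)$.
\end{proof}

\subsection{A large admissible sum}

\begin{proof}[Proof of Theorem \ref{thm:key}]
By compactness, it suffices to treat two cases: intervals on which $k\notin\pi\N$, and a small neighbourhood of a non-critical energy $k_0^2$ with $k_0\in\pi\N$.

\smallskip
\emph{Away from $\pi\N$.} Since $\theta_{n+1}=\theta_n+k+O(\eps)$,
\[
(\e^{2ik}-1)\sum\e^{2i\theta_n}=\sum\big(\e^{2i\theta_{n+1}}-\e^{2i\theta_n}\big)+O(N\eps)=O(N\eps).
\]
By \eqref{eq:v}, this gives $\sum v(\theta_n)=N\bar v+O(N\eps)$. Lemma \ref{lem:birk} with $h_n=-v$ now yields an admissible sum
\[
S=N\big(\bar v-\av v\big)+O(N\eps).
\]
Here $\bar v$ is the arithmetic mean of the non-constant function $v$, and $\av v$ is its harmonic mean. Hence $\bar v-\av v>0$, uniformly in $k$ by continuity, and $S\ge cN$ for large $N$.

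\smallskip
\emph{Near $k_0\in\pi\N$.} We telescope again, this time to second order. Put $\delta=k-k_0$ and $d=|\delta|+\eps^2$. At $k_0$, neither $1/v$ nor $w/v$ is constant. So the linear forms $\zeta\mapsto\av{\zeta'}$ and $\zeta\mapsto\av{w\zeta'}$ on smooth $\pi$-periodic functions are non-zero, and we can fix a real $\zeta$ outside both kernels. For small $|\delta|$, the numbers $p=\av{\zeta'}$ and $q=\av{w\zeta'}$ then stay away from zero.

Let $G=w\zeta'+\frac12v(v\zeta')'$, and note that $\av G=q$. By \eqref{eq:exp} and Taylor's formula,
\begin{equation}\label{eq:second}
\zeta(\theta_{n+1})-\zeta(\theta_n)=(\delta\zeta'+\sigma_n^2G)(\theta_n)+\xi_n(\theta_n,\omega_n)+O\big(d(|\delta|+\eps)\big),
\end{equation}
where $\xi_n(\theta,z)=-\sigma_nz\,v(\theta)\zeta'(\theta+\delta)+\sigma_n^2(z^2-1)G(\theta)$ is centered and $O(\eps)$. Set
\[
m_n=\frac{p\delta+q\lambda^2|n|^{-2\alpha}}{d},\qquad h_n=m_n\,\frac{\delta\zeta'+\sigma_n^2G}{d}.
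\]
The $m_n$ are bounded and monotone on $\Lambda$. The $h_n$ are bounded in $C^1$, and $\av{h_n}=m_n^2+o(1)$ uniformly as $N\to\infty$.

Multiply \eqref{eq:second} by $m_n/d$ and sum. By summation by parts, the left side is $O(1/d)=O(N^{2\alpha})=o(N)$. The sum $S'=\sum m_n\xi_n(\theta_n,\omega_n)/d$ is admissible because $d\ge\eps^2$, and we obtain
\[
\sum h_n(\theta_n)+S'=O(N|\delta|)+o(N).
\]
With $S$ from Lemma \ref{lem:birk}, it follows that
\[
S-S'=\sum m_n^2+O(N|\delta|)+o(N).
\]
Finally, $m_n=p'+q'(|n|/N)^{-2\alpha}$ with $|p'|+|q'|\ge c$. The functions $1$ and $t^{-2\alpha}$ are linearly independent on $[1,2]$, so comparison with a Riemann integral gives $\sum m_n^2\ge cN$. Thus $S-S'\ge cN$ for small $|\delta|$ and large $N$.
\end{proof}

\section{Proof of dynamical localization}\label{sec:DL}

For $L\in\N$, let $H_L$ be the Dirichlet restriction of $H$ to $[-L,L]$. Denote its eigenvalues by $E_1<E_2<\cdots$ and its real normalized eigenfunctions by $\varphi_j$. For $E>0$, let $\theta^-$ and $\theta^+$ be the solutions of the phase equation in \eqref{eq:prufer} with $\theta^-(-L)=0$ and $\theta^+(L)=0$. We need the following form of spectral averaging, valid on any compact $I\subset(0,\infty)$.

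\begin{lemma}\label{lem:avg}
Let $m\in\Z\cap[-L,L)$, and let $X(E,\omega)\ge0$ be measurable and not depend on $\omega_m$. Then
\[
\esp\Big[\sum_{E_j\in I}\|\chi_m\varphi_j\|^2X(E_j)\Big]\le\frac C{a_m}\int_I\esp[X(E)]\,dE .
\]
\end{lemma}

\begin{proof}
Freeze all variables except $\omega_m$. For $E_j\in I$, the Feynman--Hellmann formula and Lemma \ref{lem:local} give
\[
\frac{\partial E_j}{\partial\omega_m}=\sigma_m\int u_m\varphi_j^2\ge c\,a_m\|\chi_m\varphi_j\|^2 .
\]
In the $j$-th term, change variables from $\omega_m$ to $E_j$. The average over $\omega_m$ is then at most $C\|\rho\|_\infty a_m^{-1}\int_IX(E)\mathcal N(E)\,dE$, where $\mathcal N(E)$ counts the $j$ for which $E_j=E$ for some $\omega_m\in[\omega^-,\omega^+]$.

By Sturm's oscillation theorem, $E_j=E$ if and only if $\theta^-(L)=j\pi$ at energy $E$. Changing $\omega_m$ moves $\theta^-(m+1)$ by at most $C$. It therefore moves $\theta^-(L)$ by at most $C+\pi$, since the maps $\Phi_g$ are increasing and commute with translation by $\pi$. Hence $\mathcal N(E)\le C$.
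\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DL}]
Choose a compact interval $I'\subset(0,\infty)$ that has no critical energy and contains $I$ in its interior. We apply Theorem \ref{thm:key} and Lemma \ref{lem:avg} to $I'$.

We may assume that $x\in\Z$, because $Q(x,y;I)\le Q(\lfloor x\rfloor,y;I)+Q(\lfloor x\rfloor+1,y;I)$. Since $Q\le1$, we may also assume that $N=\lfloor|x|/2\rfloor$ exceeds $N_0$ and $|y|$. Let $\Lambda$ be the block on the same side of the origin as $x$. It lies strictly between $x_-=\min(x,y)$ and $x_+=\max(x,y)$. For $L>|x|$ and $E\in I'$, define
\[
F(E)=\sum_{n\in\Lambda}f_n(\theta^-_n,\omega_n),\qquad B(E)=\sum_{n\in\Lambda}b_n(\theta^+_{n+1},\omega_n).
\]

The phase $\theta_n^-$ depends only on the $\omega_m$ with $m<n$, and $\theta^+_{n+1}$ only on those with $m>n$. Hence $F$ does not depend on $\omega_{x_+}$, and $B$ does not depend on $\omega_{x_-}$. Moreover, $F$ is a martingale read from left to right, and $B$ is one read from right to left. A variable $Z$ with mean zero and $|Z|\le M$ satisfies $\esp[\e^{sZ}]\le\cosh(sM)\le\e^{s^2M^2/2}$. Integrating one variable at a time, we get Azuma's bound \cite{Az}:
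\begin{equation}\label{eq:azuma}
\esp\big[\e^{sF(E)}\big],\ \esp\big[\e^{sB(E)}\big]\ \le\ \exp\big(\tfrac12s^2K^2N^{1+2\alpha}\big).
\end{equation}

At an eigenvalue $E_j\in I'$, both $\theta^-$ and $\theta^+$ agree modulo $\pi$ with the phase of $\varphi_j$. Theorem \ref{thm:key} thus gives $F(E_j)+B(E_j)\ge N$. For $s>0$, the inequality $ab\le a^2+b^2$ yields
\[
\|\chi_x\varphi_j\|\,\|\chi_y\varphi_j\|\le\e^{-sN/2}\Big(\|\chi_{x_+}\varphi_j\|^2\,\e^{sF(E_j)}+\|\chi_{x_-}\varphi_j\|^2\,\e^{sB(E_j)}\Big).
\]
Sum over $j$. Apply Lemma \ref{lem:avg} at $x_+$ to the first term and at $x_-$ to the second, and use \eqref{eq:azuma} with $s=(2K^2N^{2\alpha})^{-1}$. The result is
\[
\esp\Big[\sum_{E_j\in I'}\|\chi_x\varphi_j\|\,\|\chi_y\varphi_j\|\Big]\le C\big(a_x^{-1}+a_y^{-1}\big)\exp\Big(-\frac{N^{1-2\alpha}}{8K^2}\Big),
\]
uniformly in $L$. By Lemma \ref{lem:limit} and Fatou's lemma, the same bound holds for $\esp[Q(x,y;I)]$. The factor $a_x^{-1}=O(|x|^\alpha)$ is absorbed by the exponential. Finally, \eqref{eq:DL} follows from $Q^2\le Q$.
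\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $T(x;E)$ be the matrix that maps $(\phi(0),\phi'(0)/k)$ to $(\phi(x),\phi'(x)/k)$. Then $R_x\le\|T(x;E)\|R_0$, and $\|T(x;E)\|^2$ is at most the sum of $R_x^2$ over the two solutions with $R_0=1$ and $\theta_0\in\{0,\frac\pi2\}$. We first show that slow growth of $T$ forces slow decay of $Q$. In this section, constants may also depend on the energy $E_0$ and the exponent $\beta$ below.

\begin{lemma}\label{lem:lower}
Let $E_0$ be an interior point of $I$ and let $0<\beta<1$. Suppose that solutions at energy $E_0$ satisfy
\begin{equation}\label{eq:flat}
R(t)\le CR(s)\qquad\text{for }s,t\in[N,2N],\quad|t-s|\le N^\beta .
\end{equation}
Then there is $A>0$ such that, for all large $N$,
\[
\frac1N\sum_{x=N}^{2N-1}\esp\big[Q(x,0;I)\big]\ge c\,N^{-\beta-\alpha/2}M_N^{-1/2},
\]
where $M_N$ is the supremum of $\esp\big[\|T(x;E)\|^2\big]$ over integers $x\in[N,2N)$ and energies $E$ in $J=(E_0-AN^{-\beta},E_0+AN^{-\beta})$.
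\end{lemma}

By \eqref{eq:prufer}, condition \eqref{eq:flat} always holds when $\beta\le\alpha$.

\begin{proof}
Theorem \ref{thm:DL} and the RAGE theorem \cite{CFKS} show that the spectrum is almost surely pure point in $(0,\infty)$ outside the countable set of critical energies, and hence in all of $(0,\infty)$. The eigenvalues are simple. Denote the real normalized eigenfunctions by $\varphi_E$, and let $\mu_x=\sum_{E\in J}\|\chi_x\varphi_E\|^2\delta_E$. We claim that, for large $N$ and $N\le x<2N$,
\begin{gather}
\frac1N\sum_{n=N}^{2N-1}\mu_n(J)\ge cN^{-\beta},\label{eq:mass}\\
\esp\Big[\int\|T(x;E)\|^2\,d\mu_x(E)\Big]\le CN^{\alpha-\beta}M_N,\label{eq:T2}\\
\int\|T(x;E)\|^{-1}\,d\mu_x(E)\le C\,Q(x,0;I).\label{eq:Tinv}
\end{gather}
The lemma then follows from H\"older's inequality, applied to $1=(\|T\|^{-1})^{2/3}(\|T\|^2)^{1/3}$ and the measure $\frac1N\sum_x\esp\int\cdot\,d\mu_x$.

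For \eqref{eq:mass}, take $cN^{1-\beta}$ non-overlapping intervals in $[N,2N]$, with integer endpoints and length $\ell=\lfloor N^\beta\rfloor$. On each one, multiply a solution at energy $E_0$ by a fixed smooth bump rescaled to that interval, and normalize. By \eqref{eq:flat} and Lemma \ref{lem:local}, the resulting unit vector $\psi$ satisfies $\|(H-E_0)\psi\|\le C/\ell$. For $A$ large, this gives $\|\mathbf 1_J(H)\psi\|^2\ge\frac12$. By Cauchy--Schwarz, the sum of $\mu_n(J)$ over the cells of the interval is then at least $\frac12$.

For \eqref{eq:T2}, note that $T(x;E)$ is continuous in $E$ and does not depend on $\omega_x$. Apply Lemma \ref{lem:avg} to $X=\eta(E)\|T(x;E)\|^2$, with $\eta$ continuous and $0\le\eta\le\mathbf 1_J$. Let $L\to\infty$, using Lemma \ref{lem:limit} and Fatou's lemma, and then let $\eta$ increase to $\mathbf 1_J$.

For \eqref{eq:Tinv}, Lemma \ref{lem:local} gives $\|\chi_x\varphi_E\|\le C\|T(x;E)\|\,\|\chi_0\varphi_E\|$. With the finite set $\mathcal U$ of that lemma, the left side of \eqref{eq:Tinv} is thus at most
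\[
C\sum_{E\in J}\|\chi_x\varphi_E\|\,\|\chi_0\varphi_E\|\le C\sum_{e,e'\in\mathcal U}\ \sum_{E\in J}\big|\big(e(\cdot-x),\varphi_E\big)\big(\varphi_E,e'\big)\big| .
\]
Each inner sum equals $\big(e(\cdot-x),f(H)e'\big)$ for a suitable choice of signs $f(E)$, so it is at most $Q(x,0;I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Growth of $T$ away from $\pi\N$.} Let $k$ range over a compact set disjoint from $\pi\N$, and put $\kappa(k)=|\widehat u(2k)|^2/(2k^2)$. By \eqref{eq:v}, $\frac12(v')^2-\frac12(v-\bar v)v''=\kappa$. Lemma \ref{lem:cell} therefore gives
\[
\esp\big[1/\Phi'_{g_n}(\theta)\big]=1+\sigma_n^2\big(\kappa-h(\theta)\big)+O(a_n^3),\qquad h=\tfrac12\bar v\,v''+w' .
\]
The function $h$ is a linear combination of $\cos2\theta$ and $\sin2\theta$. Since $\e^{2ik}\ne1$, there is another such combination $\psi$ with $\psi(\theta+k)-\psi(\theta)=h(\theta)$.

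Consider a solution with deterministic data at $0$. For large $n$, the quantity $W_n=R_n^2\big(1+\sigma_n^2\psi(\theta_n)\big)$ is comparable to $R_n^2$. With $r_n=a_n^3+|a_{n+1}^2-a_n^2|$, it satisfies
\[
\esp\big[W_{n+1}\mid\omega_m,\ m<n\big]=W_n\big(1+\kappa\sigma_n^2+O(r_n)\big).
\]
Consequently,
\begin{equation}\label{eq:growth}
\log\esp\big[\|T(x;k^2)\|^2\big]\le\kappa(k)\sum_{n=0}^{x-1}\sigma_n^2+C\sum_{n=0}^{x-1}r_n+C .
\end{equation}

\smallskip
\emph{Proof of (1), and of (2) in case (a).} Let $E_0=k_0^2$ be any interior point of $I$ with $k_0\notin\pi\N$, and take $\beta=\alpha$. Since $r_n=o(a_n^2)$, \eqref{eq:growth} gives $\log M_N\le(C_0\kappa(k_0)+o(1))N^{1-2\alpha}$, where $C_0$ depends only on $\lambda$ and $\alpha$. Lemma \ref{lem:lower} yields $\Gamma(I)\ge-\frac12C_0\kappa(k_0)$, which proves (1). Letting $k_0$ tend to a zero of $\kappa$ and recalling that $Q\le1$, we obtain (2) in case (a) of Definition \ref{def:crit}.

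\smallskip
\emph{Proof of (2) in case (b).} Let $E_0=k_0^2$, $k_0\in\pi\N$, $v=v_{k_0}$ and $w_{k_0}=\tau v$. The flow $\Psi_t$ of the vector field $v$ satisfies $\Psi_t(\theta)=\theta+tv+\frac12t^2vv'+O(|t|^3)$ and $v\circ\Psi_t=v\,\Psi_t'$. Comparing with \eqref{eq:exp}, we find that at energy $k^2$,
\[
\Phi_g=k_0+\Psi_{-g+\tau g^2}+O\big(|g|^3+|k-k_0|\big)\qquad\text{in }C^1 .
\]
By Lemma \ref{lem:cell}, the increments of $\log\big(v(\theta_n)R_n^2\big)$ are therefore $O(a_n^3+|k-k_0|)$. Choose $\beta$ with $2\alpha<\beta<\min(1,3\alpha)$. Then \eqref{eq:flat} holds, and $\log M_N=O(N^{1-\beta})=o(N^{1-2\alpha})$. Lemma \ref{lem:lower} gives $\Gamma(I)=0$.

\smallskip
\emph{Proof of (3).} Take $E_0=k_0^2$ and $\beta=\frac12-\alpha<\alpha$. Here $\sum_{n\ge0} r_n<\infty$, and $\kappa=O(N^{-(1-2\alpha)})$ on $J$. So $M_N\le C$ by \eqref{eq:growth}. Lemma \ref{lem:lower} and Cauchy--Schwarz give
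\[
\sum_{x=N}^{2N-1}\esp\big[Q(x,0;I)^2\big]\ge cN^{1-2\beta-\alpha}=cN^{\alpha},
\]
and \eqref{eq:DL} fails.
\end{proof}

\appendix

\section{General estimates}

\begin{lemma}\label{lem:local}
For solutions $\phi$ with $E\in I$ and for $n\in\Z$, the quantities $\|\chi_n\phi\|^2$, $\int u_n\phi^2$ and $R_n^2$ are comparable up to constant factors. Moreover, there is a finite set $\mathcal U$ of real unit vectors in $L^2(0,1)$ such that $\max_{e\in\mathcal U}|(e(\cdot-n),\phi)|\ge\frac12\|\chi_n\phi\|$.
\end{lemma}

\begin{proof}
Consider the solutions of $-\phi''+gu\phi=E\phi$ on $[0,1]$ with $R(0)=1$, $E\in I$ and $g$ in a compact interval containing all values of the $g_n$. They form a compact subset of $L^2(0,1)$, and each has only finitely many zeros. So the continuous functionals $\int\phi^2$ and $\int u\phi^2$ are bounded above and away from zero on this set. For $\mathcal U$, take a finite $\frac12$-net of the compact set of normalized solutions $\phi/\|\phi\|$.
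\end{proof}

\begin{lemma}\label{lem:limit}
If $I$ lies in the interior of $I'$, then
\[
Q(x,y;I)\le\liminf_{L\to\infty}\sum_{E_j\in I'}\|\chi_x\varphi_j\|\,\|\chi_y\varphi_j\| .
\]
If $f\ge0$ is continuous and compactly supported, then
\[
\operatorname{Tr}\big(\chi_xf(H)\chi_x\big)\le\liminf_{L\to\infty}\sum_jf(E_j)\|\chi_x\varphi_j\|^2 .
\]
\end{lemma}

\begin{proof}
Since $C_0^\infty(\R)$ is a core for $H$, the operators $H_L\oplus0$ converge to $H$ in the strong resolvent sense. Hence $\chi_xf(H_L)\chi_y\to\chi_xf(H)\chi_y$ strongly for bounded continuous $f$. The norm, and the trace of positive operators, are lower semicontinuous under strong limits. This proves the second claim. It also bounds $\|\chi_xf(H)\chi_y\|$ by the first $\liminf$ whenever $f$ is continuous and $|f|\le\mathbf 1_{I'}$.

By Lusin's theorem, a Borel function $f$ with $|f|\le\mathbf 1_I$ is a limit of such continuous functions, almost everywhere for a spectral measure of $H$ of maximal type. The corresponding operators converge strongly, so the bound extends to $f$.
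\end{proof}

\end{document}
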